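\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A short proof of Gaussian bounds for the $f$-heat kernel]
{A short proof of Gaussian heat kernel bounds\\ on smooth metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08; Secondary 53C21, 58J35.}
\keywords{smooth metric measure space, Bakry-\'Emery Ricci curvature,
heat kernel, dimension-free Harnack inequality, barrier function.}

\begin{abstract}
We give a short, self-contained proof of the two-sided Gaussian
estimate of J.-Y. Wu and P. Wu for the $f$-heat kernel when the
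Bakry-\'Emery Ricci curvature is bounded below. The proof applies one
energy inequality to two explicit subsolutions and then uses
H\"older's inequality. It needs no Poincar\'e or Sobolev inequality,
no Li-Yau estimate, no iteration and no chaining. All constants are
explicit, and the dependence on $\sup|f|$ is improved.
\end{abstract}
\maketitle

\section{Introduction}

Two-sided Gaussian bounds for a heat kernel are usually deduced from a
parabolic Harnack inequality. That inequality comes in turn from the
gradient estimate of Li and Yau \cite{LY} or from Moser iteration (see
\cite{SC}). In this paper we show that on smooth metric measure spaces
the bounds can be reached directly.

Let $(M,g)$ be a complete connected Riemannian manifold of dimension
$n$, let $f\in C^\infty(M)$, and put $d\mu=e^{-f}dv$. The
Bakry-\'Emery Ricci curvature and the $f$-Laplacian of the smooth
metric measure space $(M,g,e^{-f}dv)$ are
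\[
\Ric_f=\Ric+\nabla^2f,\qquad \Delta_f=\Delta-\nabla f\cdot\nabla .
\]
They are linked by the Bochner formula
\begin{equation}\label{bochner}
\tfrac12\Delta_f|\nabla u|^2=|\nabla^2u|^2
+\langle\nabla\Delta_fu,\nabla u\rangle+\Ric_f(\nabla u,\nabla u).
\end{equation}
We write $V_f(B)=\mu(B)$, and $\|\cdot\|_2$ for the norm of
$L^2_f=L^2(\mu)$. The $f$-heat kernel $H(x,y,t)$ is the minimal
positive fundamental solution, relative to $\mu$, of
$\Box:=\partial_t-\Delta_f$, and
\[
P_tu(x)=\int_MH(x,y,t)u(y)\,d\mu(y).
\]

Our aim is the main theorem of Wu and Wu \cite[Theorem 1.1]{WuWu}.

\begin{theorem}\label{main}
Suppose that $\Ric_f\geq-(n-1)K$ on $M$, where $K\geq0$. Fix $o\in M$
and $R>0$, and set
\[
A=\sup_{B_o(3R)}|f|,\qquad A'=\sup_{B_o(3R)}|\nabla f|.
\]
For every $\epsilon>0$, all $x,y\in B_o(R/2)$ and all $0<t<R^2/4$,
\begin{align}
H(x,y,t)&\leq\frac{c_1\,e^{c_2A+c_3(1+A)\sqrt{Kt}}}
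{V_f(B_x(\sqrt t))^{1/2}\,V_f(B_y(\sqrt t))^{1/2}}
\exp\left(-\frac{d^2(x,y)}{(4+\epsilon)t}\right),\label{upper}\\
H(x,y,t)&\geq\frac{c_4\,e^{-c_5(A'^2+K)t}}{V_f(B_x(\sqrt t))}
\exp\left(-\frac{d^2(x,y)}{c_6t}\right).\label{lower}
\end{align}
One may take
\begin{gather*}
c_1=e^{36/\min\{\epsilon,1\}},\qquad c_2=0,\qquad c_3=(n+4)\sqrt n,\\
c_4=e^{-11-2(n+3)^2},\qquad c_5=2n(n+3)^2,\qquad c_6=3/4.
\end{gather*}
\end{theorem}

In \cite{WuWu} the constants $c_1(n,\epsilon)$ and
$c_2(n),\dots,c_6(n)$ are unspecified, and $M$ is assumed noncompact.
A different choice of one radius in our proof gives a lower bound that
does not involve $A'$.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main},
\[
H(x,y,t)\geq\frac{e^{-11}}{V_f(B_x(\sqrt t))}
\exp\left(-2(n+2+4A)^2\bigl(1+(n-1)Kt\bigr)-\frac{4d^2(x,y)}{3t}\right).
\]
\end{theorem}

\begin{remark}
A sharp lower bound in terms of $A$ is asked for in
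\cite[Remark 1.2]{WuWu}. In the bound of \cite[Theorem 1.4]{WuWu} the
whole exponent, including the Gaussian term, is multiplied by
$e^{cA}$. Theorem \ref{main2} improves on this, but we do not claim
that its dependence on $A$ is sharp.
\end{remark}

Let us compare the available proofs. The argument of \cite{WuWu} goes
from volume comparison to Poincar\'e and Sobolev inequalities, and
then to Moser iteration for subsolutions and supersolutions. For
\eqref{lower} it also needs a Whitney covering, a level set estimate
for $\log u$, a further iteration lemma and two chaining arguments.

The Li-Yau method gives another route to \eqref{lower}. On $B_o(3R)$
one has $\Ric_f-df\otimes df\geq-(n-1)K-A'^2$, so the local gradient
estimate of X.-D. Li \cite{LiXD} applies; see Baudoin and Yang
\cite{BY} for a recent general treatment of the passage from Li-Yau
inequalities to Gaussian bounds. However, the upper bound obtained in
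this way involves $A'$, which \eqref{upper} does not allow.

The closest work on \eqref{upper} is that of Gong and Wang \cite{GW},
extended to metric measure spaces by Tamanini \cite{Ta}. They combine
the dimension-free Harnack inequality of F.-Y. Wang \cite{Wa97}, for
exponents tending to $1$, with an $L^p$ integral maximum principle for
$p<2$. They obtain an upper bound whose prefactor is exponential in
$t$ when $K>0$, at a rate depending on $\epsilon$. For lower bounds,
Wang \cite{Wa10} applied a logarithmic form of his inequality to the
heat kernel itself when $\mu$ is a probability measure.

We build on these two ideas, and obtain \emph{both} halves of Theorem
\ref{main} from Wang's inequality with the single exponent $4/3$, used
only for a short time $s$.
\begin{itemize}
\item Applied to $e^{2\psi}H(x,\cdot,s)$, it bounds a weighted $L^2_f$
norm of the kernel. The trivial inequality $P_s\one_B\leq1$ takes the
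place of the $L^p$ maximum principle.
\item Applied to $H(x,\cdot,s)^{3/4}$, it reduces \eqref{lower} to a
lower bound for $P_t\one_B$, where $B$ is a small ball. One barrier
moving along a geodesic gives that bound. This takes the place of the
parabolic Harnack inequality and of chaining, and it uses neither the
upper bound nor volume doubling.
\end{itemize}

The individual tools are known, and our contribution is this way of
combining them. Lemma \ref{energy} is the integral estimate of Gaffney
\cite{Ga} and Davies \cite{Da}, and Lemma \ref{comparison} is a
variant of the comparison theorems of Wei and Wylie \cite{WW}. Our
proof of Wang's inequality follows the gradient-entropy method of
Arnaudon, Thalmaier and Wang \cite{ATW06,ATW09}. The subsolution used
in it is a linearized form of a quantity going back to Hamilton
\cite{Ha}; see also Bakry and Ledoux \cite{BL}. Barriers in slanted
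cylinders are familiar from the theory of Krylov and Safonov
\cite{KS}. We prove all of these tools below, and quote only the
textbook facts listed at the start of Section \ref{sec2}.

Section \ref{sec2} contains the energy and comparison inequalities.
Section \ref{sec3} proves the Harnack inequality, and Section
\ref{sec4} proves Theorems \ref{main} and \ref{main2}.

\section{Energy and comparison inequalities}\label{sec2}

From now on $k=(n-1)K$, so that $\Ric_f\geq-k$, and $o,R,A,A'$ are as
in Theorem \ref{main}.

We use the following facts, valid on every connected weighted manifold
\cite[Chapters 4, 7, 8]{Gr}. The kernel $H$ is smooth, positive and
symmetric, it satisfies the semigroup identity, and $P_t1\leq1$. In
particular $\|H(x,\cdot,t)\|_2^2=H(x,x,2t)<\infty$. For $u\in L^2_f$,
the function $P_tu$ is a smooth solution of the $f$-heat equation for
$t>0$, and by the spectral theorem
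\begin{equation}\label{spectral}
\|P_tu\|_2\leq\|u\|_2,\qquad
\|\nabla P_tu\|_2\leq t^{-1/2}\|u\|_2,\qquad
\lim_{t\to0}\|P_tu-u\|_2=0.
\end{equation}
From Riemannian geometry we use \eqref{bochner}, polar coordinates,
and the Riccati inequality for a distance function $\rho$. We also use
that the cut locus contributes a nonpositive measure to $\Delta\rho$,
so that an upper bound for $\Delta_f\rho^2$ off the cut locus holds in
the sense of distributions \cite[Chapter I]{SY}.

By a \emph{subsolution with initial value} $w_0\in L^2_f$ we mean a
locally Lipschitz function $w$ on $M\times(0,T]$ such that
$\Box w\leq0$ in the sense of distributions,
$\sup_t\|w(t)\|_2<\infty$, and $w(t)\to w_0$ in $L^2_{\mathrm{loc}}$
as $t\to0$.

\begin{lemma}\label{energy}
Every subsolution $w$ with initial value $w_0$ satisfies
$w(t)\leq P_tw_0$. Moreover, if $\psi$ is bounded and
$\alpha$-Lipschitz and $0\leq u\in L^2_f$, then
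\begin{equation}\label{davies}
\|e^\psi P_tu\|_2\leq e^{\alpha^2t}\|e^\psi u\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=(1-d(o,\cdot)/j)_+\,e^\psi$, which has compact support since
$M$ is complete. Testing $\Box w\leq0$ with $\xi^2w_+$ gives, for
almost every $t$,
\begin{align*}
\frac12\frac{d}{dt}\int\xi^2w_+^2\,d\mu
&\leq-\int\left(\xi^2|\nabla w_+|^2
+2\xi w_+\langle\nabla\xi,\nabla w_+\rangle\right)d\mu\\
&\leq\int|\nabla\xi|^2w_+^2\,d\mu
\leq(\alpha+1/j)^2\,\|e^\psi w_+\|_2^2 .
\end{align*}
Integrate in time, let $j\to\infty$ and apply Gronwall's inequality to
get
\[
\|e^\psi w_+(t)\|_2\leq e^{\alpha^2t}\|e^\psi(w_0)_+\|_2 .
\]
For $w=P_tu$ this is \eqref{davies}. For the subsolution $w-P_tw_0$,
whose initial value is $0$, it is the first assertion.
\end{proof}

\begin{lemma}\label{comparison}
Let $p\in B_o(R)$ and $\rho=d(p,\cdot)$. In $B_p(R)$, off the cut
locus of $p$,
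\begin{equation}\label{laplace}
\ell\,\Delta_f\rho\leq n+\min\{4A,A'\ell\}
\qquad\text{whenever }0<\ell\leq\rho\text{ and }k\ell^2\leq1.
\end{equation}
If $r>0$, $kr^2\leq1$ and $1\leq L\leq R/r$, then
\begin{equation}\label{volume}
V_f(B_p(Lr))\leq e^{(n+1+4A)(L-1)}\,V_f(B_p(r)).
\end{equation}
\end{lemma}

\begin{proof}
Regard $f$ and $m=\Delta\rho$ as functions of the arclength $\sigma$
along a minimal geodesic from $p$. The Riccati inequality gives
$m'\leq-\frac{m^2}{n-1}+k+f''$; if $n=1$, then $m=0$ and the quadratic
term is absent. Let $\zeta$ be the affine function with
$\zeta(\rho-\ell)=0$ and $\zeta(\rho)=1$. Completing the square,
\[
(\zeta^2m)'\leq(n-1)\zeta'^2+\zeta^2(k+f'').
\]
Integrate over $[\rho-\ell,\rho]$. The function $\zeta^2m$ tends to
$0$ at the left endpoint, even if $\ell=\rho$, because
$m=O(1/\sigma)$ near $p$. Hence
\[
\Delta_f\rho=m(\rho)-f'(\rho)\leq\frac{n-1}{\ell}+\frac{k\ell}{3}
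-\int_{\rho-\ell}^{\rho}(\zeta^2)'f'\,d\sigma .
\]
The last integral has absolute value at most $A'$. It also equals
$\frac2\ell f(\rho)-\frac2{\ell^2}\int_{\rho-\ell}^\rho f\,d\sigma$,
so its absolute value is at most $4A/\ell$. This proves
\eqref{laplace}.

Write $d\mu=J(\sigma,\theta)\,d\sigma\,d\theta$ in polar coordinates,
with $J=0$ from the cut point on. Before the cut point
$\partial_\sigma\log J=\Delta_f\rho$. For $0<\ell<r$, integrating
\eqref{laplace} over $[\ell,L\ell]$ gives
$J(L\ell,\theta)\leq e^{(n+4A)(L-1)}J(\ell,\theta)$. Integrating in
$\ell$ and $\theta$, and using $L\leq e^{L-1}$, we get \eqref{volume}.
\end{proof}

\section{Wang's Harnack inequality for the $f$-heat semigroup}\label{sec3}

We need only the following case of the inequality in \cite{Wa97}.

\begin{theorem}\label{harnack}
Let $s>0$ and $ks\leq1/8$. For every measurable $u\geq0$ and all
$x,z\in M$,
\begin{equation}\label{wang}
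\left(e^{-d^2(x,z)/s}\,P_su(x)\right)^{4/3}\leq P_s(u^{4/3})(z).
\end{equation}
\end{theorem}

\begin{proof}
By monotone convergence we may assume that $u$ is bounded, has compact
support, and is not zero almost everywhere. Let $U=P_tu>0$. For
$\eta>0$, the function $G=(|\nabla U|^2+\eta)^{1/2}$ satisfies
$|\nabla G|\leq|\nabla^2U|$, so \eqref{bochner} gives
\[
G\,\Box G=|\nabla G|^2-|\nabla^2U|^2-\Ric_f(\nabla U,\nabla U)\leq kG^2 .
\]
Letting $\eta\to0$, we obtain $\Box|\nabla U|\leq k|\nabla U|$ in the
sense of distributions. For a constant $a\geq0$ put
\[
w=ate^{-kt}|\nabla U|+U\log U-\frac{a^2t}{4}\,U .
\]
Then
\[
\Box w\leq a|\nabla U|-\frac{|\nabla U|^2}{U}-\frac{a^2}{4}U
=-\frac1U\left(|\nabla U|-\frac a2U\right)^2\leq0 .
\]
Since $U\leq\sup u$, we have $(U\log U)^2\leq CU$, and
$\int U\,d\mu\leq\int u\,d\mu$. Together with \eqref{spectral}, this
shows that $w$ is bounded in $L^2_f$ for $0<t\leq s$. Also
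$w\to u\log u$ in $L^2_{\mathrm{loc}}$, by \eqref{spectral} and
bounded convergence. Thus Lemma \ref{energy} yields
\begin{equation}\label{entropy}
P_s(u\log u)-P_su\log P_su-ase^{-ks}|\nabla P_su|\geq-\frac{a^2s}{4}P_su .
\end{equation}

Let $\gamma:[1,\frac43]\to M$ be a minimal geodesic from $x$ to $z$.
Its speed is $b=3d(x,z)$. Set
\[
F(q)=P_s(u^q)(\gamma(q)),\qquad \Phi(q)=q^{-1}\log F(q).
\]
Differentiate, and apply \eqref{entropy} to $u^q$ with
$a=qbe^{ks}/s$. At the point $\gamma(q)$ we get
\[
q^2F\,\Phi'=P_s(u^q\log u^q)-F\log F
+q\langle\nabla P_s(u^q),\gamma'\rangle
\geq-\frac{q^2b^2e^{2ks}}{4s}\,F .
\]
Since $e^{2ks}\leq e^{1/4}<4/3$, it follows that
$\Phi'\geq-3d^2(x,z)/s$. Therefore
$\Phi(4/3)\geq\Phi(1)-d^2(x,z)/s$, which is \eqref{wang}.
\end{proof}

\section{Two-sided Gaussian bounds for the $f$-heat kernel}\label{sec4}

We begin with the upper bound. The next estimate serves as the mean
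value inequality.

\begin{proposition}\label{weighted}
Let $r,s>0$ with $ks\leq1/8$, and let $\psi$ be bounded and
$\alpha$-Lipschitz. For every $x\in M$,
\[
\|e^\psi H(x,\cdot,s)\|_2\leq V_f(B_x(r))^{-1/2}
\exp\left(\psi(x)+\frac{r^2}{s}+\alpha r+2\alpha^2s\right).
\]
\end{proposition}

\begin{proof}
We may assume $\psi(x)=0$. Put $B=B_x(r)$, $h=P_s\one_B$ and
$u=e^{2\psi}H(x,\cdot,s)$. Then
\[
I:=\|e^\psi H(x,\cdot,s)\|_2^2=P_su(x)=\|e^{-\psi}u\|_2^2
\]
is finite and positive. Integrating \eqref{wang} over $z\in B$, and
using the symmetry of $H$ and H\"older's inequality, we find
\[
V_f(B)\bigl(e^{-r^2/s}I\bigr)^{4/3}\leq\int u^{4/3}h\,d\mu
\leq I^{2/3}\left(\int e^{4\psi}h^3\,d\mu\right)^{1/3}.
\]
Since $0\leq h\leq1$, inequality \eqref{davies} gives
\[
\int e^{4\psi}h^3\,d\mu\leq\|e^{2\psi}P_s\one_B\|_2^2
\leq e^{8\alpha^2s+4\alpha r}\,V_f(B).
\]
Hence $I^2V_f(B)^2\leq\exp(4r^2/s+4\alpha r+8\alpha^2s)$, and we take
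fourth roots.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
It suffices to treat $\epsilon\leq1$. Put
\[
d=d(x,y),\qquad r^2=\frac{t}{1+kt},\qquad s=\frac{\epsilon r^2}{12},
\qquad \psi=\alpha\min\{d(y,\cdot),d\},
\]
where $\alpha\geq0$ will be chosen below. Then $kr^2\leq1$,
$ks\leq1/8$ and $2s<t$. By the semigroup identity, the Cauchy-Schwarz
inequality and \eqref{davies},
\begin{align*}
H(x,y,t)&=\int H(x,\cdot,s)\,P_{t-2s}H(y,\cdot,s)\,d\mu\\
&\leq e^{\alpha^2(t-2s)}\,\|e^{-\psi}H(x,\cdot,s)\|_2\,
\|e^{\psi}H(y,\cdot,s)\|_2 .
\end{align*}
Apply Proposition \ref{weighted} to both norms. As $\psi(x)=\alpha d$,
$\psi(y)=0$ and $2\alpha r\leq\alpha^2s+r^2/s$, we obtain
\[
V_f(B_x(r))^{1/2}V_f(B_y(r))^{1/2}H(x,y,t)
\leq\exp\left(\frac{3r^2}{s}+\alpha^2(t+3s)-\alpha d\right).
\]
Choose $\alpha=\frac{d}{2(t+3s)}$. Since $4(t+3s)\leq(4+\epsilon)t$,
the right side is at most
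\[
\exp\left(\frac{36}{\epsilon}-\frac{d^2}{(4+\epsilon)t}\right).
\]
Finally, \eqref{volume} with $L=\sqrt{1+kt}\leq1+\sqrt{kt}$ gives
\[
V_f(B_p(\sqrt t))\leq e^{(n+1+4A)\sqrt{kt}}\,V_f(B_p(r))
\qquad\text{for }p=x,y,
\]
and \eqref{upper} follows.
\end{proof}

We turn to the lower bound. The second subsolution measures how much
heat reaches $y$ from a small ball around $x$.

\begin{lemma}\label{barrier}
Let $x,y\in B_o(R/2)$, $0<r<R$ and $kr^2\leq1$. Put
$\Lambda=n+2+\min\{4A,A'r\}$. For every $T>0$,
\[
P_T\one_{B_x(r)}(y)\geq
\exp\left(-\frac{\Lambda^2T}{r^2}-\frac{d^2(x,y)}{T}\right).
\]
\end{lemma}

\begin{proof}
Let $\gamma:[0,T]\to M$ be a minimal geodesic from $x$ to $y$, of
speed $b=d(x,y)/T$. Each of its points is within $R/2$ of $x$ or $y$,
and so lies in $B_o(R)$. Put
\[
\rho(z,t)=d(\gamma(t),z),\qquad \varphi=1-\rho^2/r^2 .
\]
Almost everywhere $|\nabla\rho|=1$ and $|\partial_t\rho|\leq b$. Using
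\eqref{laplace} with $\ell=\rho$, we therefore have, on
$\{\varphi>0\}$,
\[
|\nabla\varphi|^2=\frac{4(1-\varphi)}{r^2},\qquad
\partial_t\varphi\leq b|\nabla\varphi|,\qquad
-\Delta_f\varphi=\frac{2+2\rho\Delta_f\rho}{r^2}
\leq\frac{2(\Lambda-1)}{r^2},
\]
the last in the sense of distributions. On this set it follows that
\begin{align*}
\Box\varphi^2&\leq2b\varphi|\nabla\varphi|
+\frac{4(\Lambda-1)\varphi}{r^2}-2|\nabla\varphi|^2\\
&\leq b^2\varphi^2+\frac{4(\Lambda\varphi-1)}{r^2}
\leq\lambda\varphi^2,
\qquad\text{where }\lambda=b^2+\frac{\Lambda^2}{r^2}.
\end{align*}
Since $\varphi_+^2$ vanishes to second order on $\{\varphi=0\}$, no
boundary term arises there. Thus $w=e^{-\lambda t}\varphi_+^2$ is a
subsolution on $M\times(0,T]$, with initial value at most
$\one_{B_x(r)}$. By Lemma \ref{energy},
\[
P_T\one_{B_x(r)}(y)\geq w(y,T)=e^{-\lambda T}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main} and of
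Theorem \ref{main2}]
Let $0<r\leq\sqrt t$ with $kr^2\leq1$, and put $B=B_x(r)$ and
$s=r^2/8$. For $u=H(x,\cdot,s)^{3/4}$ we have
$P_s(u^{4/3})(z)=H(x,z,2s)$. So \eqref{wang} and H\"older's inequality
give, for every $z\in B$,
\[
e^{32/3}H(x,z,2s)\geq\left(\int H(x,\cdot,s)^{7/4}\,d\mu\right)^{4/3}
\geq\frac{(P_s\one_B(x))^{7/3}}{V_f(B)} .
\]
Multiply by $H(z,y,t-2s)$ and integrate over $z\in B$. By the
semigroup identity,
\[
H(x,y,t)\geq\frac{e^{-11}}{V_f(B)}\,
(P_s\one_B(x))^{7/3}\,P_{t-2s}\one_B(y).
\]
Lemma \ref{barrier} bounds both of the last two factors. Since
$\frac73s+(t-2s)\leq2t$, $t-2s\geq\frac34t$ and
$B\subset B_x(\sqrt t)$, we conclude that
\[
H(x,y,t)\geq\frac{e^{-11}}{V_f(B_x(\sqrt t))}
\exp\left(-\frac{2\Lambda^2t}{r^2}-\frac{4d^2(x,y)}{3t}\right).
\]
For $r^{-2}=t^{-1}+k+A'^2$ we have $\Lambda\leq n+3$, and this gives
\eqref{lower}. For $r^{-2}=t^{-1}+k$ we use $\Lambda\leq n+2+4A$, and
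this gives Theorem \ref{main2}.
\end{proof}

\end{document}
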